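\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\td}{\tilde{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Pseudo-Harmonic Maps to Riemannian Manifolds\\ Whose Universal Covers Carry Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the heat flow of pseudo-harmonic maps from a closed pseudo-Hermitian manifold, or a closed sub-Riemannian manifold of any step, to a closed Riemannian manifold whose curvature may change sign. We assume that the universal cover of the target has a strictly convex exhaustion function of at most exponential growth. Then the flow exists for all time with uniformly bounded derivatives and subconverges to a pseudo-harmonic map, and every homotopy class contains a smooth minimizer of the horizontal energy. This covers all targets without focal points, all surfaces without conjugate points, and all metrics that are $C^1$-close to a negatively curved one.
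\end{abstract}

\section{Introduction}

Let $M$ be a closed manifold with a smooth positive measure $\mu$ and a bracket generating subbundle $HM \subset TM$ carrying a metric. The basic example is a pseudo-Hermitian manifold $(M^{2m+1}, HM, J_b, \theta)$ with its Levi metric and $d\mu = \theta \wedge (d\theta)^m$. A smooth map $f$ from $M$ to a closed Riemannian manifold $(N,h)$ has the horizontal energy
\begin{align*}
E_H(f) = \frac12 \int_M |d_H f|^2 \, d\mu, \qquad d_H f = df|_{HM}.
\end{align*}
Its critical points are the pseudo-harmonic maps of Barletta, Dragomir and Urakawa \cite{BDU}, or the subelliptic harmonic maps of Jost and Xu \cite{JX}. We use the first name for all such domains. Following Eells and Sampson \cite{ES}, one tries to deform a given map into a pseudo-harmonic one along the gradient flow of $E_H$.

For targets of nonpositive sectional curvature, this was done by Zhou \cite{Zhou} and by S.-C. Chang and T.-H. Chang \cite{CC} under additional conditions on the domain, and by Ren and Yang \cite{RY} for every closed pseudo-Hermitian manifold. For the same targets, Dong \cite{Dong} obtained long-time existence in any step, and convergence in step two and for tense Riemannian foliations. Positive curvature has been allowed for maps into regular balls \cite{JX,CDRZ} and for small energy \cite{Zhao}. Much more is known when the domain is Riemannian. Ding and Lin \cite{DL} replaced the curvature hypothesis by a strictly convex function of quadratic growth on the universal cover $\tN$. Li and Zhu \cite{LZ} allowed polynomial growth. Li and Sun \cite{LS1,LS2} excluded quasi-harmonic spheres, which enter the regularity criterion of Lin and Wang \cite{LW}, first under a stretched exponential growth condition and recently under none. This blow-up analysis depends on Struwe's monotonicity formula \cite{Struwe}, which is not available on a general sub-Riemannian manifold (see \cite{Garofalo} for the failure of related formulas on Carnot groups).

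In this paper we remove the curvature hypothesis from the existence theorems of Ren--Yang and Dong, as well as the restriction on the step. We assume only that $\tN$ has a positive proper $C^2$ function $\rho$ with $\nabla^2 \rho > 0$, which we call a \emph{strictly convex exhaustion}, such that
\begin{align}
\rho(q) \leq A e^{A \td(o,q)} \quad \mbox{for all } q \in \tN. \label{growth}
\end{align}
Here $\td$ is the distance of $\tN$, $o$ is a base point and $A>0$ is arbitrary. We prove that the flow from any smooth initial map exists for all time, is bounded in every $C^l$, and subconverges to a pseudo-harmonic map (Theorem \ref{main}). Every homotopy class contains a smooth minimizer of $E_H$ (Theorem \ref{minimizer}). The whole flow converges if the target is real analytic or nonpositively curved, but not in general (Theorem \ref{converge} and Example \ref{spiral}). The hypothesis holds for manifolds without focal points, for surfaces without conjugate points, and on a $C^1$-neighborhood of any negatively curved metric (Theorem \ref{targets}).

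We have not been able to decide whether \eqref{growth} can be dropped altogether. We show that growth of order $e^{A\td^2}$ suffices for long-time existence, and that no growth condition is needed when the initial map has finite image on $\pi_1$, as it does on a CR sphere (Theorem \ref{faster}).

The proof uses neither a Bochner formula nor a monotonicity formula. Instead it uses the translates of $\rho$ by deck transformations, which separate the points of $\tN$ and also provide a quantity that the flow contracts. Section \ref{s2} fixes the notation and collects the linear theory; Section \ref{s3} bounds all derivatives of a solution whose local lifts to $\tN$ are bounded; Section \ref{s4} treats short-time existence; Section \ref{s5} bounds the lifts and proves the main theorem; Section \ref{s6} discusses minimizers and convergence; Section \ref{s7} verifies the hypothesis for the targets listed above.

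\section{Sub-Riemannian Manifolds and Pseudo-Harmonic Maps} \label{s2}

Throughout the paper $M$ and $N$ are closed and connected. A sub-Riemannian structure on $M$ will mean a smooth positive measure $\mu$ and smooth vector fields $X_1, \dots, X_k$ which, together with their iterated brackets, span every tangent space. The rank and the step need not be constant. This includes the setting of the introduction: choose local orthonormal frames $\{e_{a,i}\}$ of $HM$ and cutoff functions with $\sum_a \chi_a^2 = 1$, and take the fields $\chi_a e_{a,i}$. Set
\begin{align*}
\nabla_H v = (X_1 v, \dots, X_k v), \qquad \Delta_H = - \sum_i X_i^* X_i, \qquad |d_H f|^2 = \sum_i |df(X_i)|^2,
\end{align*}
where $X_i^* = -X_i - \mathrm{div}_\mu X_i$ is the adjoint in $L^2(\mu)$.

\begin{definition}
The tension field of a smooth map $f: M \to N$ is
\[ \tau(f) = \sum_i \big( \nabla_{X_i} (df(X_i)) + (\mathrm{div}_\mu X_i)\, df(X_i) \big). \]
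We say that $f$ is pseudo-harmonic if $\tau(f) = 0$.
\end{definition}

The pseudo-harmonic flow is the equation
\begin{align}
\partial_t f = \tau(f). \label{flow}
\end{align}
Solutions are always understood to be smooth, and $f_t = f(\cdot,t)$. Embed $N$ isometrically in $\mathbb{R}^K$ with second fundamental form $\mathrm{II}$. Then \eqref{flow} reads
\begin{align}
\partial_t f = \Delta_H f + F, \qquad F = - \sum_i \mathrm{II}_f (X_i f, X_i f). \label{ambient}
\end{align}
Integration by parts gives
\begin{align}
E_H(f_{t_2}) + \int_{t_1}^{t_2} \!\! \int_M |\partial_t f|^2 \, d\mu \, dt = E_H(f_{t_1}), \label{energy}
\end{align}
and hence, when $0 \leq t_2 - t_1 \leq 1$,
\begin{align}
\int_M \int_{t_1}^{t_2} |\partial_t f| \, dt \, d\mu \leq \big( \mu(M) E_H(f_{t_1}) \big)^{1/2}. \label{motion}
\end{align}

Let $d$ be the Carnot-Carath\'eodory distance, $B(x,r)$ its open balls and $V(x,r) = \mu(B(x,r))$. We write $v_B$ for the mean of $v$ over $B$, $\|\cdot\|_s$ for the norm of the ordinary Sobolev space $W^{s,2}(M)$, and $H(x,y,t)$ for the heat kernel of $\Delta_H$. The letters $C$ and $c$ denote positive constants which may change from line to line. They depend only on the sub-Riemannian structure, on $(N,h)$ and on $\rho$, unless a further dependence is shown.

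\begin{theorem}[\cite{NSW}, \cite{Jerison}, \cite{JSC} and \cite{Hormander,Kohn}, respectively] \label{linear}
There are $r_*, \varepsilon > 0$ with the following properties.
\begin{enumerate}[(i)]
\item $V(x,2r) \leq C V(x,r)$ for all $x \in M$ and $r>0$.
\item If $B$ is a ball of radius $r \leq r_*$ and $v$ is Lipschitz near $\overline{B}$, then
\[ \int_B |v - v_B|^2 d\mu \leq C r^2 \int_B |\nabla_H v|^2 d\mu. \]
\item For $0 < t \leq 1$,
\[ H(x,y,t) \geq \frac{e^{-C d(x,y)^2/t}}{C V(x,\sqrt t)}, \qquad H(x,y,t) + \sqrt t\, |\nabla_{H,x} H(x,y,t)| \leq \frac{C e^{-d(x,y)^2/(Ct)}}{V(x,\sqrt t)}. \]
\item $\|v\|_{s+\varepsilon} \leq C(s) ( \|\nabla_H v\|_s + \|v\|_s )$ for all smooth $v$ and all integers $s \geq 0$.
\end{enumerate}
\end{theorem}

By (i), $\inf_x V(x,r) > 0$ for each $r>0$. We have $\int_M H(x,y,t)\, d\mu(y) = 1$, and summing (iii) over dyadic annuli gives
\begin{align}
\int_{d(x,y) \geq r} \big( H + \sqrt t\, |\nabla_{H,x} H| \big)(x,y,t) \, d\mu(y) \leq C e^{-r^2/(Ct)} \qquad (r \geq 0,\ 0<t\leq 1). \label{tail}
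\end{align}

Fix $R>0$ so small that $10R \leq \min\{1,r_*\}$ and every ball $B(x,10R)$ lies in a simply connected open set. On such a ball, a map or a flow $f$ has a lift $\tf$ to $\tN$. The lift is unique up to the deck group $\Gamma$, which acts freely, isometrically and cocompactly on $\tN$.

\begin{definition}
The width of a smooth map $f: M \to N$ is
\[ \omega(f) = \sup_{x \in M} \diam \tf(B(x,R)). \]
\end{definition}

Clearly $\omega(f) \leq 2R \sup |d_H f|$. A $C^2$ function $w$ is called a subsolution if $(\Delta_H - \partial_t) w \geq 0$. Subsolutions obey the weak maximum principle on cylinders, because $\Delta_H w \leq 0$ at an interior maximum. If $f$ solves \eqref{flow} and $\psi \in C^2(\tN)$, then
\begin{align}
(\Delta_H - \partial_t)\, \psi(\tf) = \sum_i \nabla^2 \psi \big( d\tf(X_i), d\tf(X_i) \big). \label{chain}
\end{align}
So $\psi(\tf)$ is a subsolution when $\psi$ is convex. We will use the maximum principle mainly in the following form.

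\begin{lemma} \label{compare}
Let $0<r\leq R$ and $0<s\leq r^2$. Let $w \leq 1$ be a subsolution on $\overline{B}(x_0,r) \times [t_1,t_1+s]$ such that $w(\cdot,t_1) \leq 0$ on a measurable set $Z \subset B(x_0,r/2)$. Then, at all points of this cylinder with $t>t_1$,
\[ w(x,t) \leq 1 - \int_Z H(x,y,t-t_1)\, d\mu(y) + C e^{-r^2/(Cs)}. \]
\end{lemma}

\begin{proof}
Let $\zeta: M \to [0,1]$ be continuous, equal to $1$ on $B(x_0,r/2)$ and to $0$ outside $B(x_0,3r/4)$. Put $\chi = \zeta \min\{1, 1 - w(\cdot,t_1)\}$, so that $0 \leq \chi \leq 1$ and $\chi = 1$ on $Z$. Let $v(x,t) = \int_M H(x,y,t-t_1) \chi(y)\, d\mu(y)$. The subsolution $w+v$ is at most $1$ at time $t_1$. By \eqref{tail} it is at most $1 + C e^{-r^2/(Cs)}$ on the lateral boundary. The maximum principle gives the claim.
\end{proof}

\section{Regularity} \label{s3}

This section shows that the width and the energy control all derivatives of a solution. The growth condition \eqref{growth} plays no role here.

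\begin{theorem} \label{regularity}
Suppose that $\tN$ has a strictly convex exhaustion $\rho$. Let $0<\delta \leq 1$, and let $f$ solve \eqref{flow} on $M \times [t_0-\delta,t_0]$ with $E_H(f_t) \leq E$ and $\omega(f_t) \leq D$ for all $t$. Then for every $l$,
\[ \| f_{t_0} \|_{C^l(M)} \leq C(l,\delta,E,D). \]
\end{theorem}

Continuity estimates can be derived from a weak Harnack inequality when the target has enough convex functions; see Caffarelli \cite{Caffarelli} and Jost, Xin and Yang \cite{JXY}. We are given only one convex function, but the compactness of $N$ supplies the others.

\begin{lemma} \label{separate}
Let $\rho$ be a strictly convex exhaustion of $\tN$. For any two distinct points $p,q \in \tN$ there is $g \in \Gamma$ with $\rho(gq) > \rho(gp)$.
\end{lemma}

\begin{proof}
Let $\gamma: \mathbb{R} \to \tN$ be a unit speed geodesic with $\gamma(0) = p$ and $\gamma(\ell) = q$, where $\ell>0$. The set $\gamma((-\infty,0])$ is unbounded. Indeed, otherwise $\rho \circ \gamma$ would be bounded on $(-\infty,0]$ and would satisfy $(\rho\circ\gamma)'' \geq c > 0$ there.

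Choose $t_n<0$ with $\td(\gamma(t_n),p) \to \infty$, and $g_n \in \Gamma$ such that $g_n \gamma(t_n)$ stays in a compact set. Then $\rho(g_n\gamma(t_n))$ is bounded, while $\rho(g_n p) \to \infty$. For large $n$ the convex function $t \mapsto \rho(g_n\gamma(t))$ is thus larger at $0$ than at $t_n$. It is therefore larger at $\ell$ than at $0$.
\end{proof}

\begin{lemma} \label{oscillation}
Under the hypotheses of Theorem \ref{regularity}, for each $\epsilon>0$ there is $r = r(\epsilon,\delta,E,D) \in (0,R]$ such that $\diam \tf_{t_0}(B(x_0,r)) \leq \epsilon$ for all $x_0 \in M$.
\end{lemma}

\begin{proof}
By \eqref{motion}, there is $y \in B(x_0,R)$ for which the path $t \mapsto f(y,t)$ has length at most $C\sqrt E$. So the image of $\overline{B}(x_0,R) \times [t_0-\delta,t_0]$ under $\tf$ has diameter at most $2D + C\sqrt E$. After changing the lift, it lies in a compact set $\mathcal{K} \subset \tN$ depending only on $D$ and $E$.

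By Lemma \ref{separate} and compactness, there are $\eta>0$ and convex functions $\psi_1,\dots,\psi_J$, each a positive multiple of a translate of $\rho$, such that $0 \leq \psi_j \leq 1$ on $\mathcal K$ and
\begin{align}
p,q \in \mathcal{K},\ \ \td(p,q) \geq \epsilon/2 \quad \Longrightarrow \quad \psi_j(p) \leq \psi_j(q) - \eta \ \mbox{ for some } j. \label{sep}
\end{align}
These choices depend only on $\mathcal K$ and $\epsilon$. For $\kappa \in (0,1/2)$ to be fixed below, set
\[ r_n = \kappa^n \min\{R,\sqrt\delta\}, \qquad Q_n = \overline{B}(x_0,r_n) \times [t_0 - r_n^2, t_0], \qquad a_{j,n} = \max_{Q_n} \psi_j(\tf). \]

Suppose that $\diam \tf(Q_n) > \epsilon$, and let $t_1 = t_0 - 2r_{n+1}^2$. For each $y \in B(x_0,r_{n+1})$, some point of $\tf(Q_n)$ is at distance at least $\epsilon/2$ from $\tf(y,t_1)$. Hence, by \eqref{sep}, the sets
\[ Z_j = \{ y \in B(x_0,r_{n+1}) : \psi_j(\tf(y,t_1)) \leq a_{j,n} - \eta \} \]
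cover $B(x_0,r_{n+1})$. Choose $j$ with $\mu(Z_j) \geq V(x_0,r_{n+1})/J$. If $(x,t) \in Q_{n+1}$ and $y \in Z_j$, then $r_{n+1}^2 \leq t - t_1 \leq 2 r_{n+1}^2$ and $d(x,y) \leq 2r_{n+1}$. So Theorem \ref{linear} (i), (iii) give
\[ \int_{Z_j} H(x,y,t-t_1)\, d\mu(y) \geq c/J. \]
Apply Lemma \ref{compare} to $w = 1 + (\psi_j(\tf) - a_{j,n})/\eta$, with $r = r_n$ and $s = 2r_{n+1}^2$. We get $w \leq 1 - c/J + C e^{-1/(C\kappa^2)}$ on $Q_{n+1}$. Fix $\kappa = \kappa(J)$ so that the last term is at most $c/(2J)$. Then
\[ a_{j,n+1} \leq a_{j,n} - \frac{c\eta}{2J}. \]

Each $a_{j,n}$ lies in $[0,1]$ and is nonincreasing in $n$. So $\diam \tf(Q_n) > \epsilon$ holds for at most $2J^2/(c\eta)$ values of $n$. As the $Q_n$ are nested, any $n > 2J^2/(c\eta)$ gives a suitable radius $r = r_n$.
\end{proof}

The next two lemmas hold for every closed target.

\begin{lemma} \label{gradient}
There is $\epsilon_0>0$ with the following property. Let $0 < \delta \leq 1$ and $r>0$. Let $f$ solve \eqref{flow} on $M \times [0,\delta]$, and suppose that $|f_t(x) - f_t(y)| \leq \epsilon_0$ for all $t$ whenever $d(x,y) < r$. Then $|d_H f_\delta| \leq C(\delta^{-1/2} + r^{-1})$.
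\end{lemma}

\begin{proof}
Let $\sqrt t\, |d_H f|$ attain its maximum at $(x_1,t_1)$, and put $m = |d_H f|(x_1,t_1)$. We may assume $t_1 m>0$. On $M \times [t_1/2,t_1]$ we have $|d_H f| \leq \sqrt2\, m$, and so $|F| \leq C m^2$ in \eqref{ambient}. For $0 < s \leq t_1/2$, Duhamel's formula and the identity $\int_M \nabla_{H,x} H \, d\mu(y) = 0$ give
\begin{align*}
\nabla_H f(x_1,t_1) = {} & \int_M \nabla_{H,x} H(x_1,y,s) \big( f_{t_1-s}(y) - f_{t_1-s}(x_1) \big) d\mu(y) \\
& + \int_0^s \!\! \int_M \nabla_{H,x} H(x_1,y,\sigma) F(y,t_1-\sigma) \, d\mu(y) \, d\sigma.
\end{align*}
Split the first integral at $d(x_1,y) = r$ and use \eqref{tail}. With $C_0$ independent of $\epsilon_0$, we obtain
\[ m \leq C_0 s^{-1/2} \big( \epsilon_0 + e^{-r^2/(C_0 s)} \big) + C_0 s^{1/2} m^2. \]
Set $\epsilon_0 = 1/(8C_0^2)$ and $s = (4C_0 m)^{-2}$. If $s > t_1/2$, then $\sqrt{t_1}\, m \leq C$. Otherwise the last inequality applies. It yields $1/4 \leq 4C_0^2 e^{-16 C_0 r^2 m^2}$, so $m \leq C/r$. In both cases
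\[ \sqrt\delta\, |d_H f_\delta| \leq \sqrt{t_1}\, m \leq C(1 + \sqrt\delta / r). \qedhere \]
\end{proof}

\begin{lemma} \label{higher}
If $f$ solves \eqref{flow} on $M \times [0,\delta]$ and $|d_H f| \leq m$, then $\|f_\delta\|_{C^l} \leq C(l,\delta,m)$ for every $l$.
\end{lemma}

\begin{proof}
Fix finitely many smooth vector fields $Y_j$ that span every tangent space. For an integer $s \geq 1$ we use the inner product $\la u,v \ra_s = \sum_P \la Pu,Pv \ra_{L^2}$, where $P$ runs over the products of at most $s$ of the $Y_j$. For any smooth vector field $X$,
\[ - \la P X^* X v, Pv \ra_{L^2} = - \|PXv\|_{L^2}^2 + \la PXv, [P,X] v \ra_{L^2} - \la [P,X^*] Xv, Pv \ra_{L^2}. \]
Both commutators have order at most $s$. Therefore
\begin{align}
- \la X^* X v, v \ra_s \leq - \tfrac34 \|Xv\|_s^2 + C(s,X) \|v\|_s^2. \label{commutator}
\end{align}
The term $F$ in \eqref{ambient} is a smooth function of the bounded quantity $(f,\nabla_H f)$. So Moser's composition estimate \cite[Chapter 13]{Taylor} gives $\|F\|_s \leq C(s,m) (1 + \|f\|_s + \|\nabla_H f\|_s)$. It follows that $z(t) = 1 + \|f_t\|_s^2$ satisfies
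\begin{align}
z' + \|\nabla_H f\|_s^2 \leq C(s,m)\, z. \label{sobolev}
\end{align}
Since $\|f_t\|_0 \leq C$, interpolation and Theorem \ref{linear} (iv) give
\[ z^{1+\varepsilon/s} \leq C(s) (1 + \|f\|_{s+\varepsilon}^2) \leq C(s) (z + \|\nabla_H f\|_s^2). \]
Thus $z' \leq C(s,m) z - c(s) z^{1+\varepsilon/s}$, which bounds $z(\delta)$ independently of $z(0)$. Now take $s$ large and use the Sobolev embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity}]
We apply the last three lemmas on time intervals of length $\delta/3$. Lemma \ref{oscillation} gives $r>0$ such that $|f_t(x) - f_t(y)| \leq \epsilon_0$ for $d(x,y)<r$ and $t \in [t_0 - 2\delta/3, t_0]$. Lemma \ref{gradient} then bounds $|d_H f|$ on $M \times [t_0-\delta/3,t_0]$, and Lemma \ref{higher} bounds $\|f_{t_0}\|_{C^l}$.
\end{proof}

\section{Short-Time Existence} \label{s4}

For horizontal bundles, short-time existence is proved in \cite{RY,Dong} by means of the heat kernel. We include a short argument that covers our setting and gives smoothness up to $t=0$.

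\begin{theorem} \label{short}
For every $\phi \in C^\infty(M,N)$, the flow \eqref{flow} has a unique maximal solution $f \in C^\infty(M \times [0,T_*),N)$ with $f_0 = \phi$. If $T_*<\infty$, then $|d_H f|$ is unbounded.
\end{theorem}

\begin{proof}
For $\eta \in (0,1]$, enlarge the family $\{X_i\}$ by the fields $\eta Y_j$, with $Y_j$ as in the proof of Lemma \ref{higher}. The corresponding flow is the harmonic map flow of a Riemannian metric with an added first order linear term. It therefore has a smooth $N$-valued solution $f^\eta$ starting at $\phi$, which persists as long as its $C^1$ norm stays bounded.

By \eqref{commutator}, the derivation of \eqref{sobolev} is uniform in $\eta$. So $z = 1 + \|f^\eta_t\|_s^2$ satisfies $z' \leq C(s,\|f^\eta_t\|_{C^1}) z$. Taking one $s > 1 + \frac12 \dim M$, we get a time interval and a $C^1$ bound that do not depend on $\eta$. On this interval the same inequality bounds all Sobolev norms, and the equation bounds the time derivatives. A subsequence converges smoothly as $\eta \to 0$ to a solution of \eqref{flow}.

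If $f$ and $\hat f$ are two solutions, then \eqref{ambient} and Cauchy's inequality show that $w = |f-\hat f|^2$ satisfies $(\partial_t - \Delta_H) w \leq C(f,\hat f) w$ on compact time intervals. Uniqueness follows from the maximum principle. Finally, suppose that $T_*<\infty$ and $|d_H f|$ is bounded. By Lemma \ref{higher}, $f$ extends smoothly to $t = T_*$, and it can then be continued beyond $T_*$. This contradicts maximality.
\end{proof}

\section{Long-Time Existence} \label{s5}

The results so far reduce the Eells-Sampson theorem to a bound for the width.

\begin{lemma} \label{criterion}
Suppose that $\tN$ has a strictly convex exhaustion, and that the maximal solution $f$ satisfies $\sup_{t<T_*} \omega(f_t) < \infty$. Then $T_* = \infty$ and $\sup_t \|f_t\|_{C^l} < \infty$ for every $l$. Moreover, every sequence $t_n \to \infty$ has a subsequence along which $f_{t_n}$ converges in $C^\infty$ to a pseudo-harmonic map homotopic to $f_0$.
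\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{energy} and Theorems \ref{regularity} and \ref{short}. The function $t \mapsto \|\tau(f_t)\|_{L^2}^2$ is then integrable and has bounded derivative, so it tends to $0$. The last assertion follows from the Arzel\`a-Ascoli theorem, since uniformly close maps are homotopic.
\end{proof}

The energy bounds the width only in the mean. The proof of this uses the telescoping argument of Haj{\l}asz and Koskela \cite{HK}.

\begin{lemma} \label{center}
Let $f: M \to N$ be smooth, and let $\tf$ be a lift on $B(x_0,10R)$. Then there is $p \in \tN$ with
\[ \int_{B(x_0,2R)} \td(p,\tf)\, d\mu \leq C E_H(f)^{1/2}. \]
\end{lemma}

\begin{proof}
Put $B = B(x_0,2R)$, $B_j(y) = B(y,2^{2-j}R)$ and
\[ G(y) = \sum_{j \geq 0} 2^{-j} \big( (|d_H f|^2)_{B_j(y)} \big)^{1/2}. \]
Fubini's theorem and doubling give $\int_M (|d_H f|^2)_{B_j(y)}\, d\mu(y) \leq C E_H(f)$ for each $j$. Hence $\|G\|_{L^2} \leq C E_H(f)^{1/2}$.

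Choose $y_0 \in B$ with $G(y_0) \leq C E_H(f)^{1/2}$, and let $p = \tf(y_0)$. The function $v = \td(p,\tf)$ satisfies $|\nabla_H v| \leq |d_H f|$ almost everywhere. For $y \in B$ we have $B \subset B_0(y) \subset B(x_0,6R)$. So Theorem \ref{linear} (i), (ii) give
\[ |v(y) - v_B| \leq |v_{B_0(y)} - v_B| + \sum_{j \geq 0} |v_{B_{j+1}(y)} - v_{B_j(y)}| \leq C G(y). \]
Since $v(y_0) = 0$, we get $v(y) \leq C(G(y) + G(y_0))$. Integrate over $B$.
\end{proof}

Now let $\rho$ be a strictly convex exhaustion satisfying \eqref{growth}. Define
\[ \Phi(p,q) = \sup_{g \in \Gamma} \, e^{-A \td(o,gp)} \rho(gq), \qquad p,q \in \tN. \]
Then $\Phi(gp,gq) = \Phi(p,q)$ for $g \in \Gamma$. By \eqref{growth} and the triangle inequality,
\begin{align}
0 < \Phi(p,q) \leq A e^{A \td(p,q)}, \qquad |\log \Phi(p,q) - \log \Phi(p',q)| \leq A\, \td(p,p'). \label{phi}
\end{align}
Choosing $g$ with $\td(o,gp) \leq \diam N$ and using that $\rho$ is proper, we also see that
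\begin{align}
\Phi(p,q) \to \infty \quad \mbox{uniformly as } \td(p,q) \to \infty. \label{proper}
\end{align}
For a smooth map $f: M \to N$, set
\[ S(f,x) = \exp \Big( \frac{1}{V(x,R)} \int_{B(x,R)} \log \Phi \big( \tf(y), \tf(x) \big) d\mu(y) \Big), \qquad S(f) = \sup_{x \in M} S(f,x). \]
This does not depend on the lift, and $0 < S(f) \leq A e^{A \omega(f)}$.

If $\int_{B(x_0,2R)} \td(p,\tf)\, d\mu \leq \Lambda$, then \eqref{phi} gives
\begin{align}
e^{-C\Lambda} S(f,x) \leq \Phi(p,\tf(x)) \leq e^{C\Lambda} S(f,x) \quad \mbox{for } x \in \overline{B}(x_0,R). \label{recenter}
\end{align}
By Lemma \ref{center}, \eqref{proper} and \eqref{recenter}, upper bounds for $S(f)$ and $E_H(f)$ yield an upper bound for $\omega(f)$. The next lemma shows that the flow contracts $S$.

\begin{lemma} \label{contract}
Given $E,\delta>0$, there are $s \in (0,\delta]$ and $C_1>0$, both depending on $E$ and $\delta$, such that every solution of \eqref{flow} on $M \times [t-s,t]$ with $E_H(f_{t-s}) \leq E$ satisfies
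\[ S(f_t) \leq C_1 + \frac12 \sup_{t' \in [t-s,t]} S(f_{t'}). \]
\end{lemma}

\begin{proof}
Let $s \leq \min\{\delta,R^2\}$, and denote the supremum by $\overline S$. Fix $x_0 \in M$ and a lift of the flow on $B(x_0,10R)$. Let $p$ be the point given by Lemma \ref{center} for $f_t$. By \eqref{motion},
\[ \int_{B(x_0,2R)} \td(p,\tf_{t'})\, d\mu \leq \Lambda := C \sqrt E \quad \mbox{for all } t' \in [t-s,t]. \]
Let $b = e^{C\Lambda}$ be the constant in \eqref{recenter}. Note that $b$ does not depend on $s$. We have $\Phi(p,\tf) \leq b \overline S$ on $\overline{B}(x_0,R) \times [t-s,t]$.

For $L>0$, let $Z$ be the set of $y \in B(x_0,R/2)$ with $\td(p,\tf_{t-s}(y)) \leq L$. Then $\mu(B(x_0,R/2) \setminus Z) \leq \Lambda/L$. For each $g \in \Gamma$, the function
\[ w = \frac{ e^{-A\td(o,gp)} \rho(g \tf) - A e^{AL} }{ b \overline S } \]
is a subsolution on the cylinder, and $w \leq 1$. By \eqref{phi}, $w(\cdot,t-s) \leq 0$ on $Z$. Lemma \ref{compare}, \eqref{tail} and Theorem \ref{linear} (iii) give
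\[ w(x_0,t) \leq \int_{M \setminus Z} H(x_0,y,s)\, d\mu(y) + C e^{-R^2/(Cs)} \leq \frac{C \Lambda}{L\, V(x_0,\sqrt s)} + C e^{-R^2/(Cs)}. \]
Choose first $s$ small and then $L$ large, in terms of $E$ and $\delta$ only, so that the right side is at most $1/(2b^2)$. Taking the supremum over $g$ and using \eqref{recenter} again, we find
\[ S(f_t,x_0) \leq b\, \Phi(p,\tf_t(x_0)) \leq b A e^{AL} + \tfrac12 \overline S. \]
Since $x_0$ was arbitrary, the lemma holds with $C_1 = bAe^{AL}$.
\end{proof}

We can now prove the main theorem.

\begin{theorem} \label{main}
Suppose that $M$ is a closed sub-Riemannian manifold of any step, and that $(N,h)$ is a closed Riemannian manifold whose universal cover has a strictly convex exhaustion satisfying \eqref{growth}. Then for every $\phi \in C^\infty(M,N)$, the problem
\[ \partial_t f = \tau(f), \qquad f_0 = \phi \]
has a unique solution $f \in C^\infty(M \times [0,\infty),N)$. If $E_H(\phi) \leq E$, then for every $l$,
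\begin{align}
\sup_{t \geq 0} \|f_t\|_{C^l} < \infty, \qquad \limsup_{t \to \infty} \|f_t\|_{C^l} \leq C(l,E). \label{uniform}
\end{align}
Every sequence $t_n \to \infty$ has a subsequence along which $f_{t_n}$ converges in $C^\infty(M,N)$ to a pseudo-harmonic map homotopic to $\phi$.
\end{theorem}

\begin{proof}
Let $f$ be the maximal solution, and take $s$ and $C_1$ from Lemma \ref{contract} for some $\delta < T_*$. For $s < T' < T_*$, the number $\sigma = \sup_{[0,T']} S(f_t)$ is finite and satisfies
\[ \sigma \leq \max \Big\{ \sup_{[0,s]} S(f_t),\ C_1 + \frac{\sigma}{2} \Big\}. \]
So $S(f_t)$ is bounded on $[0,T_*)$, and hence so is $\omega(f_t)$. Lemma \ref{criterion} now gives everything except the second bound in \eqref{uniform}.

To prove that bound, apply Lemma \ref{contract} again with $\delta = 1$. Since $S(f_t)$ is bounded, we get $\limsup_{t\to\infty} S(f_t) \leq 2C_1(E,1)$. Thus $\omega(f_t) \leq C(E)$ for large $t$, and Theorem \ref{regularity} applies with $\delta=1$.
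\end{proof}

When $\rho$ grows faster, we have the following partial result.

\begin{theorem} \label{faster}
Suppose that $\tN$ has a strictly convex exhaustion $\rho$, and let $f$ be the maximal solution with $f_0 = \phi$.
\begin{enumerate}[(i)]
\item If $\rho \leq A e^{A \td(o,\cdot)^2}$ for some $A$, then $T_* = \infty$.
\item If $\phi_* \pi_1(M)$ is finite, then, whatever the growth of $\rho$, we have $T_* = \infty$ and $f_t$ converges in $C^\infty$ to a constant map.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix a Riemannian metric on $M$, and let $\Lambda$ be the Lipschitz constant of $\phi$. Lift the flow to $\tf: \widetilde M \times [0,T_*) \to \tN$, where $\widetilde M$ is the universal cover. Smooth the Riemannian distance from a point of $\widetilde M$ with an equivariant partition of unity. This gives a smooth function $u \geq 1$ which differs from that distance by a bounded amount and has $|\nabla_H u| + |\Delta_H u| \leq C$.

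For each $T'<T_*$, the function $\td(o,\tf) - \Lambda u$ is bounded above on $\widetilde M \times [0,T']$. Hence, with $a = 2A\Lambda^2 + 1$ and some constant $C_{T'}$,
\begin{align}
\rho(\tf) \leq C_{T'}\, e^{a u^2} \quad \mbox{on } \widetilde M \times [0,T']. \label{gauss}
\end{align}
There is $\lambda = \lambda(a) > 0$ such that $\Delta_H e^{\alpha u^2} \leq \lambda u^2 e^{\alpha u^2}$ for $0 \leq \alpha \leq 3a$. Suppose that $T_*<\infty$, and choose $t_1 \in [0,T_*)$ with $T_* - t_1 \leq a/\lambda$. Then
\[ \rho(\tf) - C_{t_1} \exp \big( (2a + \lambda(t-t_1)) u^2 \big) \]
is a subsolution on $\widetilde M \times [t_1,T_*)$. By \eqref{gauss}, it is nonpositive at time $t_1$, and on each interval $[t_1,T']$ it is nonpositive outside a compact set. So it is nonpositive everywhere. Thus $\tf$ is bounded on compact subsets of $\widetilde M$ up to time $T_*$. This bounds the width and contradicts Lemma \ref{criterion}.

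(ii) A finite subgroup $\Gamma_0 \subset \Gamma$ fixes the unique minimum point of $\sum_{g \in \Gamma_0} \rho \circ g$, so it is trivial. Hence the flow lifts to $\tf : M \times [0,T_*) \to \tN$. For each $g \in \Gamma$, the quantity $\max_M \rho(g\tf_t)$ is nonincreasing. In particular $\tf$ is bounded, and Lemma \ref{criterion} applies.

Integrating \eqref{chain} over $M$ with $\psi = \rho$ shows that every subsequential limit of $\tf_t$ has zero horizontal differential, and so is constant. If $p$ and $q$ are two such limits, the monotonicity gives $\rho(gp) = \rho(gq)$ for all $g \in \Gamma$. By Lemma \ref{separate}, $p=q$.
\end{proof}

\section{Homotopy Classes and Convergence} \label{s6}

In this section $M$ and $N$ are as in Theorem \ref{main}. For nonpositively curved targets, homotopic pseudo-harmonic maps have equal energy (cf. \cite{RY,Dong}). This is no longer true for our targets, as Example \ref{spiral} shows, but the least energy is still attained.

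\begin{theorem} \label{minimizer}
For each $E$, the set of pseudo-harmonic maps $M \to N$ with $E_H \leq E$ is compact in $C^\infty(M,N)$. Every homotopy class contains a pseudo-harmonic map which minimizes $E_H$ among the smooth maps in that class.
\end{theorem}

\begin{proof}
Compactness follows from \eqref{uniform}, applied to solutions that do not depend on time. Take a minimizing sequence in a homotopy class. By Theorem \ref{main} and \eqref{energy}, each term can be replaced by a homotopic pseudo-harmonic map with no more energy. A subsequence then converges smoothly to a minimizer.
\end{proof}

The arguments of Hartman \cite{Hartman} and Simon \cite{Simon} improve subconvergence to convergence in two cases.

\begin{theorem} \label{converge}
Suppose in addition that $(N,h)$ has nonpositive sectional curvature or is real analytic. Then the solution $f_t$ of Theorem \ref{main} converges in $C^\infty(M,N)$ as $t \to \infty$.
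\end{theorem}

\begin{proof}
Let $f_{t_n} \to f_\infty$ as in Theorem \ref{main}. By \eqref{uniform}, it suffices to prove that $f_t \to f_\infty$ in $L^2$.

If the curvature is nonpositive, the squared distance of $N$ is smooth and convex near the diagonal of $N \times N$. The pair $(f_t,f_\infty)$ solves the flow in $N \times N$. By \eqref{chain}, $\max_M \dist(f_t,f_\infty)$ is nonincreasing once it is small. It therefore tends to $0$.

In the analytic case, embed $N$ analytically in a Euclidean space. Let $U$ be a thin tubular neighborhood with nearest point projection $\Pi$. Give $U$ the analytic metric $\bar h$ induced by the map $y \mapsto (\Pi(y), y - \Pi(y))$ into the product of $(N,h)$ and the Euclidean space. Then $(N,h)$ is totally geodesic in $(U,\bar h)$, being the fixed set of the isometry $y \mapsto 2\Pi(y) - y$. So $f$ also solves the flow in $U$. For maps into $U$, the $L^2$ gradient of $E_H$ is
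\[ \mathcal{M}(u)_a = - \bar h_{ab}(u) \big( \Delta_H u^b + \bar\Gamma^b_{cd}(u) \la \nabla_H u^c, \nabla_H u^d \ra \big), \]
where $\bar\Gamma^b_{cd}$ are the Christoffel symbols of $\bar h$.

Fix an integer $s > \frac12 \dim M$. Consider the spaces of vector valued functions $\mathcal{Y} = W^{s,2}$ and $\mathcal{X} = \{ u \in \mathcal{Y} : \Delta_H u \in \mathcal{Y} \}$. The $L^2$ product gives continuous embeddings $\mathcal X \subset \mathcal Y \subset \mathcal X^*$. By subelliptic regularity \cite{Kohn}, the operator $1 - \Delta_H : \mathcal X \to \mathcal Y$ is an isomorphism, and $u \mapsto (u,\nabla_H u)$ is bounded from $\mathcal X$ to $W^{s',2}$ for some $s'>s$.

Since $W^{s,2}$ is a Banach algebra, $\mathcal M$ is an analytic map from a neighborhood of $f_\infty$ in $\mathcal X$ to $\mathcal Y$. Its derivative at $f_\infty$ is $\bar h(f_\infty)(1-\Delta_H)$ plus a compact operator, so it is Fredholm of index zero. Under these conditions the {\L}ojasiewicz-Simon inequality \cite[Theorem 2]{FM} provides $\vartheta \in [\frac12,1)$ such that
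\[ |E_H(u) - E_H(f_\infty)|^{\vartheta} \leq C \|\mathcal{M}(u)\|_s \quad \mbox{for $u$ near $f_\infty$ in $\mathcal X$}. \]
Here and in the rest of the proof, the constants may depend on $f$.

By \eqref{uniform} and interpolation, there is $\sigma>0$ such that this inequality applies to $f_t$ whenever $\|f_t - f_\infty\|_{L^2} < \sigma$. For the same reason, $\|\mathcal M(f_t)\|_s \leq C(\alpha) \|\partial_t f\|_{L^2}^{\alpha}$ for every $\alpha \in (0,1)$. Take $\alpha>\vartheta$, and put $e(t) = E_H(f_t) - E_H(f_\infty)$. We may assume $e>0$, since otherwise the flow is eventually stationary. As $e' = -\|\partial_t f\|_{L^2}^2$, we obtain
\[ \|\partial_t f\|_{L^2} \leq - C \frac{d}{dt}\, e(t)^{1-\vartheta/\alpha} \quad \mbox{whenever } \|f_t - f_\infty\|_{L^2} < \sigma. \]
So the $L^2$ length of the orbit, from time $t_n$ until it leaves this ball, is at most $C e(t_n)^{1-\vartheta/\alpha}$. This tends to $0$. For large $n$ the orbit therefore never leaves the ball, and it converges to $f_\infty$.
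\end{proof}

\section{Examples of Target Manifolds} \label{s7}

\begin{theorem} \label{targets}
The universal cover of a closed Riemannian manifold $(N,h)$ has a strictly convex exhaustion satisfying \eqref{growth} in each of the following cases:
\begin{enumerate}[(i)]
\item $(N,h)$ has no focal points;
\item $N$ has a metric $h_0$ of sectional curvature at most $-1$ such that the Levi-Civita connections satisfy $|\nabla^h - \nabla^{h_0}|_{h_0} < 1$;
\item $(N,h)$ is a surface without conjugate points;
\item $(N,h)$ is a Riemannian product of manifolds of these kinds.
\end{enumerate}
Hence Theorems \ref{main} and \ref{minimizer} hold for all these targets.
\end{theorem}

Case (i) contains all nonpositively curved manifolds. Case (ii) puts no bound on the curvature of $h$. The surfaces in (iii) may have focal points \cite{Gulliver}, and then distance functions on $\tN$ need not be convex. Strictly convex functions are known to exist on simple compact surfaces \cite{BGL}. For (iii) we need a global function with controlled growth, which we assemble from local pieces.

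\begin{proof}
(i) The absence of focal points means that $(|J|^2)'(t)>0$ for $t>0$, for every nonzero Jacobi field with $J(0)=0$. So $\exp_o$ is a diffeomorphism, and the Hessian of $\td(o,\cdot)$ is positive definite tangent to the distance spheres. Take $\rho = 1 + \td(o,\cdot)^2$.

(ii) Let $\rho = \cosh r$, where $r$ is the $h_0$-distance from $o$. With respect to $h_0$, Hessian comparison gives $\nabla^2 \rho \geq \rho h_0$, and $|d\rho| \leq \rho$. The Hessians for $h$ and $h_0$ differ by $d\rho \circ (\nabla^h - \nabla^{h_0})$. So $\rho$ is strictly convex for $h$. It satisfies \eqref{growth} because the two metrics are bi-Lipschitz equivalent.

(iii) Here $\chi(N) \leq 0$. If $\chi(N) = 0$, then $h$ is flat by Hopf's theorem \cite{Hopf}, and (i) applies. Otherwise, fix a hyperbolic metric on $N$. Denote its distance and balls on $\tN$ by $d_0$ and $B_0$, and put $r = d_0(o,\cdot)$. Hessians will refer to $h$.

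All exponential maps of $(\tN,h)$ are diffeomorphisms. So every complete $h$-geodesic bounds two closed regions, which we call half-planes. By Morse's theorem \cite{Morse}, there is $m$ such that each hyperbolic line is within Hausdorff $d_0$-distance $m$ of an $h$-geodesic with the same ideal endpoints. Call a pair $(q,W)$ \emph{admissible} if $W$ is a half-plane containing $q$ and $2 \leq d_0(q,\partial W) \leq 2m+2$.

\emph{Step 1. There is $L \geq 2m+2$ such that every $q \in \tN$ belongs to an admissible pair $(q,W_q)$ with}
\begin{align}
r(y) \geq r(q) + 3 \quad \mbox{for all } y \in W_q \setminus B_0(q,L). \label{cap}
\end{align}
On a hyperbolic ray from $q$ through $o$, let $q'$ be the point at distance $m+2$ from $q$. Let $\ell_0$ be the hyperbolic line perpendicular to the ray at $q'$, and let $W_0$ be the closed side of $\ell_0$ containing $q$. Let $W_q$ be the half-plane that contains $q$ and is bounded by an $h$-geodesic associated with $\ell_0$. This geodesic separates the two components of the complement of the closed $m$-neighborhood of $\ell_0$. So $(q,W_q)$ is admissible, and $W_q$ lies within distance $m$ of $W_0$.

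If $r(q) \geq m+2$, the hyperbolic law of cosines gives $\cosh r(y) \geq \cosh r(q') \cosh d_0(q',y)$ for $y \in W_0$. Hence
\[ r(y) \geq r(q) + d_0(q,y) - C \quad \mbox{for } y \in W_q. \]
If $r(q)<m+2$, the same bound follows from the triangle inequality. This proves \eqref{cap} for large $L$.

\emph{Step 2. For each admissible pair $(q,W)$ there is a $C^2$ function $\beta \geq 0$ such that}
\begin{enumerate}[(a)]
\item $\beta$ has compact support in $\mathrm{int}\, W \cap B_0(q,L+2)$;
\item $\nabla^2 \beta \geq 0$ on a neighborhood of $\overline{B}_0(q,L)$;
\item $\beta>1$ and $\nabla^2\beta > h$ on $\overline{B}_0(q,1)$;
\item $\beta + |\nabla^2\beta| \leq C_2$, with $C_2$ independent of the pair.
\end{enumerate}
Let $\mathcal B = \overline{B}_0(q,L+2)$, and choose a closed ray of $\partial W$ that misses $\mathcal B$. On the complement of this ray, use geodesic polar coordinates about its endpoint. Then $h = d\sigma^2 + J^2 d\vartheta^2$ with $|\vartheta|<\pi$, and $W \cap \mathcal B$ is given by $\vartheta \geq 0$.

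Put $v = \vartheta + \epsilon e^{b\sigma}$. The kernel of $dv$ is spanned by $Y = \partial_\sigma - \epsilon b e^{b\sigma} \partial_\vartheta$. Since $\nabla^2\vartheta(\partial_\sigma,\partial_\sigma) = 0$ and $\nabla^2\vartheta(\partial_\sigma,\partial_\vartheta) = -J_\sigma/J$, we have, for fixed $b$,
\[ \nabla^2 v(Y,Y) = \epsilon b e^{b\sigma} ( b + 2 J_\sigma / J ) + O(\epsilon^2) \quad \mbox{on } \mathcal B. \]
Choose $b$ large and then $\epsilon>0$ small, so that this is positive and so that, for some number $v_0$,
\[ \max_{\mathcal B \cap \{\vartheta \leq 0\}} v < v_0 < \min_{\overline{B}_0(q,1)} v. \]
For large $\lambda$, the Hessian $\nabla^2 e^{\lambda v} = \lambda e^{\lambda v} (\nabla^2 v + \lambda\, dv \otimes dv)$ is positive definite on $\mathcal B$. Let $\zeta \geq 0$ be a smooth cutoff with compact support in $B_0(q,L+2)$ and equal to $1$ on $B_0(q,L+1)$. A large multiple of $\zeta \cdot (e^{\lambda v} - e^{\lambda v_0})_+^3$ satisfies (a)--(c).

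The same function satisfies (a)--(c) for all nearby pairs, and the set of admissible pairs is compact modulo $\Gamma$. So finitely many functions and their translates serve all pairs. This gives (d).

\emph{Step 3.} Let $\mathcal N \subset \tN$ be a maximal $1$-separated set for $d_0$. Let $\beta_q$ be the function attached to $(q,W_q)$, and put
\[ \rho = \sum_{q \in \mathcal N} e^{a r(q)} \beta_q, \qquad a>0. \]
Any point $y$ lies in the support of at most $n_0$ terms, where $n_0$ depends only on $L$. One of these terms has $d_0(q,y) \leq 1$, and (c) applies to it. If the Hessian of a term is not nonnegative at $y$, then $y \in W_q \setminus B_0(q,L)$ by (a) and (b). So $r(q) \leq r(y) - 3$ by \eqref{cap}. Therefore
\[ \nabla^2 \rho \geq e^{a(r-1)} \big( 1 - n_0 C_2 e^{-2a} \big) h, \qquad e^{a(r-1)} \leq \rho \leq n_0 C_2 e^{a(r+L+2)}. \]
For large $a$, this $\rho$ is a strictly convex exhaustion satisfying \eqref{growth}.

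(iv) Add the functions of the factors.
\end{proof}

Finally, we show that the passage to a subsequence in Theorem \ref{main} cannot be avoided.

\begin{example} \label{spiral}
Let $(N,h_0)$ be a closed orientable hyperbolic $3$-manifold containing an embedded closed orientable totally geodesic surface. A simple closed geodesic of length $\ell$ in this surface has a neighborhood $\mathbb D \times \mathbb{R}/\ell\mathbb{Z}$ on which
\[ h_0 = h_{\mathbb D} + U_0(z)\, d\sigma^2. \]
Here $\mathbb D$ is a small hyperbolic disc and $U_0 = \cosh^2 \dist(0,\cdot)$. Since $dU_0(0) = 0$, a $C^1$-small change near $0$ makes $U_0$ constant on a smaller disc. On that disc, add a small multiple of a smooth compactly supported function with a descending gradient line whose limit set is a circle \cite[Chapter 1]{PdM}. Conformal changes of the metric only reparametrize gradient lines, so the Euclidean example can be used. Call the resulting function $U_1$. Replacing $U_0$ by $U_1$ gives a metric $h$ on $N$ that falls under Theorem \ref{targets} (ii).

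Let $M$ be a Heisenberg nilmanifold with its standard pseudo-Hermitian structure. It has a horizontal coordinate $x_1: M \to \mathbb{R}/\mathbb{Z}$ with $\Delta_H x_1 = 0$ and, after scaling, $|\nabla_H x_1| = 1$. The map $f(x,t) = (z(t), \ell x_1)$ solves \eqref{flow} exactly when $z' = -\frac12 \ell^2 \nabla U_1(z)$. Hence some solution does not converge as $t \to \infty$. Moreover, $U_1$ has more than one critical value. The corresponding stationary maps are homotopic pseudo-harmonic maps with different energies.
\end{example}

\end{document}
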